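\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cd}{\textbf{cd}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DS}{\mathrm{DS}}
\DeclareMathOperator{\lk}{lk}

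\title{Face Numbers of Pseudomanifolds and the Sign of the $\textbf{cd}$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all linear inequalities on the face numbers of simplicial pseudomanifolds, in every dimension. The closed convex hull of their $f$-vectors is a translated simplicial cone whose facets refine the lower bound theorem. For Eulerian and semi-Eulerian pseudomanifolds, the hull is the section of this cone by the Dehn--Sommerville equations. We deduce that in every sufficiently large dimension there are Eulerian pseudomanifolds with arbitrarily negative \cd-coefficients. This answers a question of Caster, Guyer and Samper.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of face enumeration is to list the linear inequalities that hold on a given class of complexes or posets. Complete answers are rare. For simplicial polytopes the answer is given by the generalized lower bound inequalities of McMullen and Walkup \cite{MW}, which are necessary by Stanley \cite{St80} and complete by Billera and Lee \cite{BL}. For flag vectors of graded posets it is due to Billera and Hetyei \cite{BiH}.

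Pseudomanifolds form the widest class of complexes on which the classical theory of lower bounds is carried out. Barnette \cite{Bar} showed that stacked polytopes minimize all face numbers among simplicial polytopes with a given number of vertices. Kalai \cite{Kal} related this to the rigidity of frameworks, and Fogelsanger \cite{Fog} and Tay \cite{Tay} extended it to pseudomanifolds. Klee \cite{Klee} showed that the Dehn--Sommerville equations hold for Eulerian complexes, in which every link has the Euler characteristic of a sphere. The links of an Eulerian pseudomanifold can have large homology and need not be connected, so the usual arguments with face rings do not apply.

The \cd-index \cite{BK} records the flag $f$-vector of an Eulerian poset without redundancy; see \cite{Survey} for a survey. Its coefficients are non-negative for $S$-shellable spheres \cite{St94} and for all Gorenstein* posets \cite{Karu}, but not for all Eulerian posets \cite{Signs}. Novik \cite{Nov} conjectured that they are non-negative for odd-dimensional simplicial manifolds. Juhnke-Kubitzke, Samper and Venturello \cite{JSV} defined a \cd-index for semi-Eulerian posets and proved its non-negativity for Buchsbaum simplicial posets, which settles that conjecture. Caster, Guyer and Samper \cite{CGS} proved non-negativity for \textit{SE}-partitionable posets, a class that includes all two-dimensional semi-Eulerian pseudomanifolds. Guyer and Waugh \cite{GW} developed this method further. The last question in \cite[Section 5]{CGS} asks whether every semi-Eulerian simplicial pseudomanifold has a non-negative \cd-index.

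The \cd-index of a simplicial complex is a linear function of its face numbers. The question is therefore one instance of the problem of finding all linear inequalities for these complexes, and we solve the general problem. Let $\Delta$ have dimension $d-1$, and let $f_s(\Delta)$ count its faces with $s$ vertices. Write $\Lambda$ for the boundary of the $d$-simplex, and put
\[
e(\Delta)=f(\Delta)-f(\Lambda),\qquad r_s(v)=v_s\Big/\binom{d}{s-1}\quad\text{for }v\in\R^{d+1}.
\]
Thus $r_s(e(\Delta))$ is the number of stackings that would account for the faces of $\Delta$ with $s$ vertices.

\begin{maintheorem}\label{thm:A}
Every pseudomanifold $\Delta$ of dimension $d-1\ge2$ satisfies
\begin{equation}\label{eq:main}
0\le r_1(e(\Delta))\le r_2(e(\Delta))\le\dots\le r_{d-1}(e(\Delta)).
\end{equation}
\end{maintheorem}

The lower bound theorem is the statement $r_1\le r_s$. For normal pseudomanifolds, \eqref{eq:main} follows by summing the lower bound theorem over links, as in the McMullen--Perles--Walkup reduction (see \cite{Kal}). That argument fails in general, and we use rigidity in a different way. Our main result is that there are no other linear inequalities.

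\begin{maintheorem}\label{thm:B}
Let $d\ge4$. The closed convex hull of the $f$-vectors of $(d-1)$-dimensional pseudomanifolds is defined by $f_0=1$, $df_d=2f_{d-1}$ and \eqref{eq:main}. For semi-Eulerian or Eulerian pseudomanifolds, the hull is obtained by adding the corresponding Dehn--Sommerville equations.
\end{maintheorem}

For pseudomanifolds and for Eulerian pseudomanifolds we also show that every large integer vector well inside the hull is an $f$-vector (Corollary~\ref{cor:lattice}). The proof of Theorem~\ref{thm:B} glues many spheres along skeleta of different dimensions, so that the errors in the Euler characteristics of links cancel. Bayer and Hetyei \cite{BaH} used a similar cancellation to construct Eulerian posets of rank $7$. Here the result must be a simplicial complex, and Reed--Solomon codes \cite{RS} keep the faces distinct.

With the hull known, the sign of a \cd-coefficient becomes a linear programming problem.

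\begin{maintheorem}\label{thm:C}
Let $\Delta$ be a semi-Eulerian pseudomanifold of dimension $d-1\ge3$.
\begin{enumerate}[(a)]
\item For $k\le\lceil d/2\rceil$ and $k\le d-2$, the coefficient of $\cc^k\dd\cc^{d-2-k}$ in the \cd-index of $\Delta$ is at least its value for $\Lambda$. For even $d$, the same holds for $\dd^{d/2}$.
\item For all sufficiently large $d$ and $k=\lceil d/2\rceil+1$, the coefficient of $\cc^k\dd\cc^{d-2-k}$ is unbounded below, already on Eulerian pseudomanifolds.
\end{enumerate}
\end{maintheorem}

So the question of \cite{CGS} has a negative answer, and the range of $k$ in (a) is sharp in high dimensions. Our constructions do not produce normal pseudomanifolds, and we do not decide the question for that subclass. Nor do we treat non-simplicial complexes.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves Theorem~\ref{thm:A}, Section~\ref{sec:glue} proves Theorem~\ref{thm:B}, and Section~\ref{sec:cd} proves Theorem~\ref{thm:C}. Section~\ref{sec:future} lists open problems.

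\section{Preliminaries}\label{sec:prelim}

All complexes are finite simplicial complexes containing the empty face. The \emph{size} of a face is its number of vertices, which is its rank in the face poset. We index face numbers by size, so $f_0=1$ and $f_s(\Lambda)=\binom{d+1}{s}$ for $s\le d$. We write $\overline\rho$ for the complex of all subsets of $\rho$, and $|\Omega|$ for the number of faces of $\Omega$. Unless stated otherwise, facets have size $d$ and \emph{ridges} have size $d-1$.

\begin{definition}
A \emph{weak pseudomanifold} is a pure complex in which each ridge lies in exactly two facets. Its \emph{strong components} are the subcomplexes generated by the connected components of the facet--ridge graph. A \emph{pseudomanifold} is a weak pseudomanifold with one strong component. It is \emph{normal} if the link of each face of size at most $d-2$ is connected.
\end{definition}

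Links in a weak pseudomanifold are weak pseudomanifolds, so their strong components are pseudomanifolds. The link of a face of size $d-2$ is a disjoint union of cycles. These cycles connect the neighbours of any facet, so a pseudomanifold stays strongly connected when one facet is removed.

We express the Euler condition through the duality operator on constructible functions \cite{Sch}. For a finitely supported function $\varphi$ on finite sets of vertices, put
\[
D_k\varphi(\sigma)=\sum_{\rho\supseteq\sigma}(-1)^{k-|\rho|}\varphi(\rho),\qquad \delta\varphi=D_d\varphi-\varphi .
\]
We call $\delta\varphi$ the \emph{defect} of $\varphi$. The operator $D_k$ is an involution, and $D_{|\rho|}\one_{\overline\rho}=\one_{\{\rho\}}$. In particular,
\begin{equation}\label{eq:pillow}
\delta(\one_{\overline F}+\one_{\{F\}})=0\qquad\text{whenever }|F|=d.
\end{equation}

\begin{definition}
Let $0\le j\le d-1$. A pure complex $\Delta$ is \emph{Eulerian from rank $j$} if $\delta\one_\Delta(\sigma)=0$ whenever $|\sigma|\ge j$.
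\end{definition}

For $\sigma\notin\Delta$ the condition is automatic. For $\sigma\in\Delta$ it says that $\lk\sigma$ has the Euler characteristic of a sphere of the same dimension. Hence $j=0$, $j=1$ and $j=d-1$ give Eulerian complexes, semi-Eulerian complexes and weak pseudomanifolds, respectively.

For $v=(v_0,\dots,v_d)$, define
\[
\delta_s(v)=\sum_{i\ge s}(-1)^{d-i}\binom isv_i-v_s .
\]
If $\varphi$ is supported on sets of size at most $d$ and $v_i=\sum_{|\rho|=i}\varphi(\rho)$, then
\begin{equation}\label{eq:sum}
\sum_{|\sigma|=s}\delta\varphi(\sigma)=\delta_s(v).
\end{equation}
So the $f$-vector of a complex that is Eulerian from rank $j$ lies in the \emph{Dehn--Sommerville space}
\[
\DS_j=\{v\in\R^{d+1}:\delta_s(v)=0\text{ for all }s\ge j\}.
\]
The space $\DS_{d-1}$ is defined by $dv_d=2v_{d-1}$. A vector lies in $\DS_0$ if and only if $v(x)=\sum v_sx^s$ satisfies $v(-1-x)=(-1)^dv(x)$. Our central object is the rational polyhedral cone
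\[
\K_j=\{v\in\DS_j:\ v_0=0,\ \ 0\le r_1(v)\le\dots\le r_{d-1}(v)\}.
\]

A \emph{stacked sphere} is obtained from $\Lambda$ by repeated stellar subdivisions of facets. Each subdivision adds to the $f$-vector the vector $u\in\K_0$ with $u_0=0$, $u_d=d-1$, and $r_s(u)=1$ for $1\le s\le d-1$.

Let $\Delta$ be Eulerian, and adjoin a maximum to its face poset. The \emph{\cd-index} $\Phi(\Delta)$ is the generating polynomial of the flag $h$-vector of this poset, written in the non-commuting variables $\cc=\mathbf a+\mathbf b$ and $\dd=\mathbf{ab}+\mathbf{ba}$. For semi-Eulerian $\Delta$, the definition in \cite{JSV} first changes the single flag number $f_{\{d\}}$.

Let $A_k(\Delta)$ be the coefficient of $\cc^k\dd\cc^{d-2-k}$, and set $A_{-1}=0$. Comparing coefficients of $\mathbf a^{i-1}\mathbf b\mathbf a^{d-i}$ gives $f_i-1=1+A_{i-2}+A_{i-1}$ for $1\le i\le d-1$. Therefore, with $e=e(\Delta)$,
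\begin{equation}\label{eq:Ak}
A_{i-1}(\Delta)-A_{i-1}(\Lambda)=e_i-e_{i-1}+\dots+(-1)^{i-1}e_1 .
\end{equation}

Finally, an \emph{infinitesimal motion} of a graph with vertices at points $q_a\in\R^d$ is a family of vectors $m_a\in\R^d$ with $(m_a-m_b)\cdot(q_a-q_b)=0$ for each edge $ab$.

\begin{theorem}[Fogelsanger \cite{Fog}; see also \cite{CJT}]\label{thm:fog}
Let $d\ge3$. For generic positions in $\R^d$, the infinitesimal motions of the graph of a $(d-1)$-dimensional pseudomanifold form a space of dimension $\binom{d+1}2$.
\end{theorem}

\section{Lower Bounds for Pseudomanifolds}\label{sec:lower}

\subsection{A Motivating Example}
Let $d=4$. In a normal pseudomanifold, each vertex link has $f_2-3f_1+6\ge0$. Summing over the vertices gives
\[
3f_3-6f_2+6f_1\ge0,
\]
with equality for stacked spheres.

Take a long stacked sphere with $n$ vertices and identify two distant edges. The result is a pseudomanifold with
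\[
(f_1,f_2,f_3,f_4)=(n-2,\ 4n-11,\ 6n-20,\ 3n-10),
\]
so $3f_3-6f_2+6f_1=-6$. Thus the inequalities obtained from links can fail. On the other hand $(r_1,r_2,r_3)=(n-7,\,n-\frac{21}4,\,n-5)$, in agreement with \eqref{eq:main}. A proof of \eqref{eq:main} must use strong connectivity globally, since the links do not inherit it.

\subsection{Higher Motions}
Let $V$ be a real vector space of dimension $d+1$, and let $p$ map the vertices of $\Delta$ to $V$. We take $p$ \emph{generic}: its coordinates in some basis are algebraically independent over $\mathbb Q$. Then any $d+1$ of the vectors are independent, and for each vertex $a$ the other vectors have generic images in $V/\langle p(a)\rangle$. For an alternating form $\omega$ on $V$, let $\iota_a\omega$ be its contraction with $p(a)$ in the first argument.

The next definition is in the spirit of the skeletal rigidity of Tay, White and Whiteley \cite{TWW}.

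\begin{definition}
An \emph{$s$-motion} is an alternating real function $z$ on the ordered faces of size $s+1$ with the following property. For each ordered face $\sigma$ of size $s$ there is $\lambda_\sigma\in V^*$, vanishing on $p(\sigma)$, such that
\[
z(\sigma,a)=\lambda_\sigma(p(a))\qquad\text{for all vertices }a\text{ of }\lk\sigma .
\]
It is \emph{trivial} if $z(a_0,\dots,a_s)=\omega(p(a_0),\dots,p(a_s))$ for a single $(s+1)$-form $\omega$.
\end{definition}

\begin{lemma}\label{lem:span}
Let $\Delta$ be a weak pseudomanifold with facets of size $d$.
\begin{enumerate}[(a)]
\item If $\sigma\in\Delta$ and $|\sigma|\le d-1$, then $\lk\sigma$ has at least $d+1-|\sigma|$ vertices. These and the vertices of $\sigma$ span $V$.
\item If $k\le d$, then a $k$-form that vanishes on all faces of size $k$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a ridge containing $\sigma$. The two facets through it have $d+1$ vertices in total.

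For (b), we show by downward induction on $|\sigma|\le k$ that the contraction of the form with $\sigma$ is zero. This is the hypothesis when $|\sigma|=k$. For smaller $\sigma$, the contraction has positive degree and is killed by every vertex of $\sigma$ and of $\lk\sigma$. By (a) it is zero. Now take $\sigma=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:motions}
If $\Delta$ is a pseudomanifold and $1\le s\le d-2$, then every $s$-motion is trivial.
\end{theorem}

\begin{proof}
We use induction on $s$, for all $d$ at once.

Let $s=1$. Rescaling the vectors $p(a)$, and $z$ with them, we may assume $p(a)=(q_a,1)$ with generic $q_a\in\R^d$. Write $\lambda_a(x,1)=m_a\cdot(x-q_a)$. The equation $z(a,b)=-z(b,a)$ becomes $(m_a-m_b)\cdot(q_a-q_b)=0$. By Theorem~\ref{thm:fog}, the $1$-motions form a space of dimension at most $\binom{d+1}2$. By Lemma~\ref{lem:span}(b), the trivial ones already have this dimension.

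Now let $s\ge2$, and let $z$ be an $s$-motion. For a facet $F$ and $a\in F$, let $L(a,F)$ be the strong component of $\lk a$ containing $F\setminus a$. The function $z(a,\cdot)$ is an $(s-1)$-motion of the pseudomanifold $L(a,F)$ in $V/\langle p(a)\rangle$. By induction it is given by an $s$-form $\omega_{a,F}$ on $V$ with $\iota_a\omega_{a,F}=0$. We choose this form to depend only on $a$ and $L(a,F)$.

For distinct $a,b\in F$ we claim that
\begin{equation}\label{eq:compat}
\iota_b\omega_{a,F}+\iota_a\omega_{b,F}=0 .
\end{equation}
The left side is an $(s-1)$-form on $V/\langle p(a),p(b)\rangle$. Let $\Gamma$ be the strong component of $\lk\{a,b\}$ containing $F\setminus\{a,b\}$. For $\tau\in\Gamma$ we have $\tau\cup b\in L(a,F)$ and $\tau\cup a\in L(b,F)$. So on faces $\tau\in\Gamma$ of size $s-1$, the left side equals $z(a,b,\tau)+z(b,a,\tau)=0$. Lemma~\ref{lem:span}(b), applied to $\Gamma$, proves the claim.

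Extend $p(F)$ to a basis of $V$ by one vector. Any $s+1$ basis vectors include some $p(a)$ with $a\in F$. Hence there is an $(s+1)$-form $\omega_F$ with $\iota_a\omega_F=\omega_{a,F}$ for all $a\in F$; it is well defined by \eqref{eq:compat}. It agrees with $z$ on the faces of $F$.

Suppose that facets $F$ and $F'$ share a ridge $R$. For $a\in R$ we have $L(a,F)=L(a,F')$, so $\iota_a(\omega_F-\omega_{F'})=0$. Thus $\omega_F-\omega_{F'}$ is a form of degree $s+1\ge3$ on the two-dimensional space $V/\langle p(R)\rangle$, and it vanishes. Since $\Delta$ is strongly connected, all the forms $\omega_F$ coincide.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $f_1\ge d+1$ by Lemma~\ref{lem:span}(a). Let $1\le s\le d-2$, and fix an ordering of each face of size $s$. The families $(\lambda_\sigma)$ of functionals with $\lambda_\sigma$ vanishing on $p(\sigma)$ form a space of dimension $(d+1-s)f_s$.

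Such a family proposes $s+1$ values for $z$ on each ordered face of size $s+1$, one from each of its subsets of size $s$. It defines an $s$-motion exactly when these values agree, which amounts to $sf_{s+1}$ linear conditions in all. By Lemma~\ref{lem:span}(a), the motion determines the family. Theorem~\ref{thm:motions} now gives
\[
(d+1-s)f_s-sf_{s+1}\le\binom{d+1}{s+1}.
\]
Equality holds for $\Lambda$, so $se_{s+1}\ge(d+1-s)e_s$. This is the inequality $r_s(e)\le r_{s+1}(e)$.
\end{proof}

\section{Gluing Spheres along Skeleta}\label{sec:glue}

From now on $d\ge4$, and $0\le j\le d-1$ is fixed.

\subsection{A Motivating Example}
Let $d=4$, and attach a new copy of $\Lambda$ to a complex. Suppose first that only its vertices are shared. The link of each shared vertex gains a $2$-sphere, so its Euler characteristic goes up by $2$.

Suppose instead that the vertices and edges of the copy are shared. The link of each shared vertex gains a $2$-sphere minus four points, so its Euler characteristic goes down by $2$. The link of each shared edge gains a circle, which does no harm.

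Thus the Euler conditions survive if every vertex receives equally many copies of the two kinds. One copy of each kind adds
\[
(0,10,10,5)+(0,0,10,5)=(0,10,20,10)
\]
to $(f_1,f_2,f_3,f_4)$, and this vector satisfies the Dehn--Sommerville equations. In general, we will distribute the copies so evenly that these equations for the total increment force the Euler condition at every face.

\subsection{Completing and Connecting}
We first record two repair operations of controlled size.

\begin{lemma}\label{lem:complete}
There is a constant $C_d$ with the following property. Every complex $\Omega$ whose faces have size at most $d-2$ is an induced subcomplex of an Eulerian complex $\Omega^+$ of dimension $d-1$ with $|\Omega^+|\le C_d|\Omega|$.
\end{lemma}

\begin{proof}
Let $\rho\in\Omega$ and $\varepsilon\in\{1,-1\}$. On new vertices, take a PL triangulated compact manifold $W$ with non-empty boundary, of dimension $d-|\rho|\ge2$, with $\chi(W)=\varepsilon$. A ball and a ball with two $1$-handles will do, and we fix one triangulation for each dimension and sign. Put
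\[
G=\{\sigma\cup\tau:\ \sigma\subseteq\rho,\ \ \emptyset\ne\tau\in W,\ \text{ and }\ \sigma\ne\rho\text{ or }\tau\in\partial W\}.
\]
Then $G\cup\overline\rho$ is a pure complex of dimension $d-1$. We claim that
\begin{equation}\label{eq:gadget}
\delta(\one_G+\varepsilon\one_{\overline\rho})=0 .
\end{equation}

Let $\psi$ equal $1$ on the non-empty faces of $W$, and let $\psi(\emptyset)=\varepsilon$. Links of non-empty faces of $W$ are spheres or balls, and $\chi(W)=\varepsilon$. Hence $D_{d-|\rho|+1}\psi=\one_{W\setminus\partial W}$, which vanishes at $\emptyset$. Define $\Psi(\sigma\cup\tau)=\one_{\overline\rho}(\sigma)\psi(\tau)$. Then
\[
D_{d+1}\Psi(\sigma\cup\tau)=\one_{\{\rho\}}(\sigma)\,\one_{W\setminus\partial W}(\tau),
\]
and so $\one_G+\varepsilon\one_{\overline\rho}=\Psi-D_{d+1}\Psi=\Psi+D_d\Psi$. This function is fixed by the involution $D_d$, which proves \eqref{eq:gadget}.

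By M\"obius inversion,
\[
\one_\Omega=\sum_{\rho\in\Omega}c_\rho\one_{\overline\rho},\qquad c_\rho=\sum_{\rho\subseteq\sigma\in\Omega}(-1)^{|\sigma|-|\rho|},\qquad \sum_\rho|c_\rho|\le2^d|\Omega| .
\]
For each $\rho$, attach $|c_\rho|$ copies of $G$ with $\varepsilon$ equal to the sign of $c_\rho$, using new vertices each time. The resulting complex $\Omega^+$ is pure, because $c_\rho=1$ for the maximal faces of $\Omega$. Its indicator function is a sum of functions as in \eqref{eq:gadget}, so it is Eulerian.
\end{proof}

\begin{lemma}\label{lem:connect}
There is a constant $C'_d$ with the following property. Suppose $\Delta$ is Eulerian from rank $j$ and has $c$ strong components. Then there is a pseudomanifold, Eulerian from rank $j$, whose face numbers differ from those of $\Delta$ by at most $C'_dc$.
\end{lemma}

\begin{proof}
Let $Y$ be a PL triangulation of $\mathbb S^{d-1}$ if $d$ is even, and of $\mathbb S^2\times\mathbb S^{d-3}$ if $d$ is odd. Choose it with two facets $G,G'$ at graph distance at least $3$. Since $\chi(Y)=2-2(-1)^d$, the function $\varphi=\one_Y+\one_{\{\emptyset\}}$ has zero defect.

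Let $F,F'$ be facets in different strong components of $\Delta$. Let $\pi$ map $G$ and $G'$ bijectively to $F$ and $F'$, and map the other vertices of $Y$ to distinct new vertices. By the distance condition, $\pi$ is injective on each face of $Y$, and the faces outside $\overline G\cup\overline{G'}$ have distinct images outside $\Delta$. Add these images to $\Delta$ and remove $F$ and $F'$. The result is a pure complex with $c-1$ strong components and indicator function
\[
\one_\Delta+\pi_*\varphi-(\one_{\overline F}+\one_{\{F\}})-(\one_{\overline{F'}}+\one_{\{F'\}}).
\]
Here $\pi_*$ sums over preimages. It commutes with $\delta$ because $\pi$ is injective on faces. By \eqref{eq:pillow} the defect is unchanged. Repeat this $c-1$ times.
\end{proof}

\subsection{The Construction}

\begin{proposition}\label{prop:glue}
Let $\Sigma$ be an Eulerian pseudomanifold. Let $v\in\DS_j$ be rational with $v_0=0$, and suppose that the numbers $w_s=v_s/f_s(\Sigma)$ satisfy $0\le w_1\le\dots\le w_{d-1}$. For each $\eta>0$ there are arbitrarily large integers $M$ and complexes $\Delta$, Eulerian from rank $j$, such that
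\begin{enumerate}[(a)]
\item $|f_s(\Delta)-Mv_s|\le\eta M$ for all $s$, and
\item $\Delta$ has at most $(w_{d-1}+\eta)M$ strong components.
\end{enumerate}
\end{proposition}

The proof has four steps. We define a core complex. Next we describe families of copies of $\Sigma$ that meet the core in skeleta. We then choose the number of copies of each type, and finally we check the Euler conditions.

\begin{proof}
Let $[n]$ be the vertex set of $\Sigma$, and put $T=d-2$. Both $v$ and $f(\Sigma)$ lie in $\DS_{d-1}$, so $w_d=w_{d-1}$. For $0\le t\le T$ set $\alpha_t=w_{t+1}-w_t\ge0$. Then
\begin{equation}\label{eq:alpha}
v_s=f_s(\Sigma)\sum_{0\le t\le T,\ t<s}\alpha_t\qquad(0\le s\le d).
\end{equation}

\medskip\noindent\textbf{The core.}
Let $q_1,\dots,q_T>n$ be primes, to be chosen below. We use the vertex set
\[
[n]\times\F_{q_1}\times\dots\times\F_{q_T}.
\]
For a tuple $P=(P_1,\dots,P_T)$ with $P_k\in\F_{q_k}[z]$, and for $S\subseteq[n]$, put
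\[
P|S=\{(a,P_1(a),\dots,P_T(a)):a\in S\}.
\]
We call $S$ the \emph{support} of $P|S$. The \emph{core} is the complex
\[
\Omega=\{P|S:\ |S|\le T,\ \deg P_k<k\text{ for all }k\}.
\]
By interpolation, it has exactly $N_s=\prod_kq_k^{\min(k,s)}$ faces with any given support of size $s\le T$. In particular it contains every vertex, and $|\Omega|\le2^nN_T$.

\medskip\noindent\textbf{The families.}
For $1\le t\le T$ and $\lambda\in\F_{q_t}^\times$, let $\mathcal P(t,\lambda)$ consist of the tuples $P$ with
\[
\deg(P_t-\lambda z^t)<t,\qquad\deg P_k<\min(k,t)\quad\text{for }k\ne t.
\]
This family has $N_t$ members and the following two properties.
\begin{enumerate}[(P1)]
\item If $|S|=s\le t$, then $P\mapsto P|S$ maps $\mathcal P(t,\lambda)$ onto the core faces with support $S$. Each face is hit $N_t/N_s$ times.
\item If $P\in\mathcal P(t,\lambda)$ and $|S|>t$, then $P|S\notin\Omega$. Moreover, among all such data the set $P|S$ determines $t$, $\lambda$ and $P$.
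\end{enumerate}
For (P1), consider each coordinate $k$ separately. If $k<t$, then $P_k$ ranges over the same space of polynomials as in the core. If $k\ge t$, then its restriction to $S$ takes every value in $\F_{q_k}^S$ equally often, as it does in the core.

For (P2), note that $t$ is the least $k$ for which the $k$th coordinates of $P|S$ are not interpolated by a polynomial of degree less than $k$. A core face has no such $k$. All the $P_k$ have degree at most $t<|S|$, so they are determined by their values on $S$.

\medskip\noindent\textbf{The copies.}
Choose a large integer $M_0\ge C_d/\eta$ such that every $M_0\alpha_t$ is an integer. Put
\[
M=M_0\,n!\,N_T,\qquad\mu_t=M_0\alpha_tN_T/N_t .
\]
The integer $N_T/N_t$ depends only on $q_{t+1},\dots,q_T$. We can therefore choose $q_T,q_{T-1},\dots,q_1$, in this order, so that $n!\,\mu_t<q_t$ for $1\le t\le T$.

For each such $t$, assign to every permutation $\pi$ of $[n]$ a set of $\mu_t$ elements of $\F_{q_t}^\times$, with these sets pairwise disjoint. For each $\lambda$ assigned to $\pi$ and each $P\in\mathcal P(t,\lambda)$, form the copy
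\[
\{P|\pi(S):S\in\Sigma\}
\]
of $\Sigma$. This gives $n!\,\mu_tN_t=M\alpha_t$ copies of \emph{type $t$}. Also take $M\alpha_0$ disjoint copies of $\Sigma$ on new vertices, and call them of type $0$.

In a copy of type $t$, the faces of size at most $t$ are core faces by (P1). We call the larger faces \emph{private}. By (P2), a private face lies in no other copy and is not in $\Omega$.

Let $\Delta$ be the union of all the copies and of the complex $\Omega^+$ from Lemma~\ref{lem:complete}, whose additional vertices are new. It is pure. Since $\Omega$ is induced in $\Omega^+$, we have $\one_\Delta=\one_{\Omega^+}+\varphi$, where $\varphi$ is the indicator function of the private faces. By \eqref{eq:alpha} there are $Mv_s$ private faces of size $s$. Also
\[
|\Omega^+|\le C_d2^nN_T\le C_dM/M_0\le\eta M,
\]
and there are $Mw_{d-1}$ copies in all. This proves (a) and (b).

\medskip\noindent\textbf{The Euler conditions.}
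As $\Omega^+$ is Eulerian, it remains to show that $\delta\varphi(\sigma)=0$ when $|\sigma|=s\ge j$.

If $\sigma$ is private, then the private faces containing it are exactly the faces of its own copy that contain it. So $\delta\varphi(\sigma)=0$, because $\Sigma$ is Eulerian. If $\sigma$ is neither private nor in the core, then no private face contains it, and again $\delta\varphi(\sigma)=0$.

Let $\sigma$ be a core face with support $A$. It lies only in copies of type $t\ge s$. Fix such a $t\ge1$ and a face $S\in\Sigma$. The number of permutations $\pi$ with $A\subseteq\pi(S)$ depends only on $s$ and $|S|$. For each of them, (P1) gives $\mu_tN_t/N_s$ copies of type $t$ in which the face corresponding to $S$ contains $\sigma$. Copies of type $0$ matter only for $\sigma=\emptyset$. Hence $\delta\varphi$ takes the same value on all core faces of size $s$. By \eqref{eq:sum}, these values add up to $M\delta_s(v)=0$. So they all vanish.
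\end{proof}

\subsection{Consequences}
Theorem~\ref{thm:B} consists of the cases $j=d-1$, $j=1$ and $j=0$ of the following result.

\begin{theorem}\label{thm:hull}
The closed convex hull of the $f$-vectors of $(d-1)$-dimensional pseudomanifolds that are Eulerian from rank $j$ is $f(\Lambda)+\K_j$.
\end{theorem}

\begin{proof}
One inclusion follows from Theorem~\ref{thm:A} and \eqref{eq:sum}. For the other, let $v\in\K_j$ be rational, and let $\Sigma$ be a stacked sphere with $f(\Sigma)=f(\Lambda)+Nu$. For $1\le s\le d-1$,
\[
w_s=\frac{v_s}{f_s(\Sigma)}=\frac{r_s(v)}{N+(d+1)/s}.
\]
This is non-negative and non-decreasing in $s$, and $w_{d-1}\le r_{d-1}(v)/N$.

Apply Proposition~\ref{prop:glue} and then Lemma~\ref{lem:connect}. We obtain pseudomanifolds $\Delta$, Eulerian from rank $j$, and arbitrarily large $M$, with
\[
|f_s(\Delta)/M-v_s|\le\eta+C'_d\bigl(\eta+r_{d-1}(v)/N\bigr)\qquad\text{for all }s.
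\]
Taking $N$ large and $\eta$ small shows that $v$ is a limit of vectors $e(\Delta)/M$. The point $f(\Lambda)+e(\Delta)/M$ is a convex combination of $f(\Lambda)$ and $f(\Delta)$. So $f(\Lambda)+v$ lies in the closed hull. Rational points are dense in $\K_j$, which completes the proof.
\end{proof}

\begin{example}
Let $d=6$ and $j=0$. In terms of the usual $g$-numbers $g_i=h_i-h_{i-1}$, the inequalities \eqref{eq:main} reduce to
\[
g_1\ge0,\qquad g_2\ge0,\qquad g_3\ge-2g_2 .
\]
So the bound $g_3\ge0$ for polytopes is replaced by $g_3\ge-2g_2$ for Eulerian $5$-dimensional pseudomanifolds, and the constant $2$ is optimal.
\end{example}

\begin{corollary}
Without strong connectivity, the closed convex hull of the $f$-vectors of complexes that are Eulerian from rank $j$ is
\[
\Bigl\{f\in\DS_j:\ 1=f_0\le f_1\big/\tbinom{d+1}1\le\dots\le f_{d-1}\big/\tbinom{d+1}{d-1}\Bigr\}.
\]
\end{corollary}

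\begin{proof}
Lemma~\ref{lem:span}(a) gives $(s+1)f_{s+1}\ge(d+1-s)f_s$, so the inequalities hold. For the converse, repeat the previous proof with $\Sigma=\Lambda$ and without Lemma~\ref{lem:connect}.
\end{proof}

Away from the boundary of the hull, we can characterize the large $f$-vectors exactly.

\begin{corollary}\label{cor:lattice}
Let $j\in\{0,d-1\}$ and $\varepsilon>0$. Consider the integer vectors $v\in\DS_j$ with $v_0=0$ and
\[
r_1(v)\ge\varepsilon r_{d-1}(v)>0,\qquad r_{s+1}(v)-r_s(v)\ge\varepsilon r_{d-1}(v)\quad(1\le s\le d-2).
\]
For all but finitely many of them, $f(\Lambda)+v$ is the $f$-vector of a pseudomanifold that is Eulerian from rank $j$.
\end{corollary}

\begin{proof}
Let $L$ be the lattice of integer vectors in $\DS_j$ with $v_0=0$. Let $\mathcal S\subseteq L$ consist of the vectors $e(\Delta)+u$, for pseudomanifolds $\Delta$ that are Eulerian from rank $j$. A connected sum along a facet $F$ has indicator function $\one_\Delta+\one_{\Delta'}-\one_{\overline F}-\one_{\{F\}}$. By \eqref{eq:pillow} it stays in our class, and it adds the corresponding elements of $\mathcal S$. So $\mathcal S$ is a semigroup.

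We check that $\mathcal S$ generates $L$. For $j=0$, the lattice $L$ corresponds to the symmetric integer $h$-vectors with $h_0=0$. The joins of two simplex boundaries have $h_i=\min(i,a)+1$ for $i\le d/2$, where $0\le a\le d/2$. Their differences generate $L$.

For $j=d-1$, glue two copies of $\Lambda$ along a face of size $s$, with $0\le s\le d-2$, and connect them as in Lemma~\ref{lem:connect}. As $s$ varies, the differences of the $f$-vectors generate all integer vectors supported on the sizes $1,\dots,d-2$. The last coordinates of the elements of $\mathcal S$ coming from $\Lambda$ and from the join with $a=2$ are $d-1$ and $3d-5$. Their greatest common divisor is $1$ for even $d$ and $2$ for odd $d$. This is exactly what the equation $dv_d=2v_{d-1}$ allows.

The vectors in the statement lie in a closed cone $C$ whose non-zero points are in the relative interior of $\K_j$. By Theorem~\ref{thm:hull} and compactness, some finite subset of $\mathcal S$ generates $L$ and spans a cone containing $C\setminus\{0\}$ in its relative interior. A finitely generated semigroup that generates $L$ contains every point of $L$ in some translate of its cone \cite[Chapter 2]{BG}. Hence $v+u\in\mathcal S$ for all large $v\in C\cap L$.
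\end{proof}

\section{The \cd-index of Pseudomanifolds}\label{sec:cd}

Throughout this section, $d=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Every $v\in\K_{d-1}$ satisfies
\begin{equation}\label{eq:rise}
0\le v_1\le v_2\le\dots\le v_{\lceil d/2\rceil+1},
\end{equation}
because $sv_{s+1}\ge(d+1-s)v_s$.

\subsection{Non-negative Coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
The first claim follows from Theorem~\ref{thm:A}, \eqref{eq:Ak} and \eqref{eq:rise}.

For the second, let $d=2m$. A semi-Eulerian complex of odd dimension is Eulerian. The $h$-polynomial of the barycentric subdivision of $\Delta$ is obtained from $\Phi(\Delta)$ by setting $\cc=1+x$ and $\dd=2x$. Grouping chains by their largest face, we see that it also equals
\[
(1-x)^d+\sum_{s\ge1}f_s\,xE_s(x)(1-x)^{d-s},
\]
where $E_s$ is the Eulerian polynomial of degree $s-1$. We have $E_{2i}(-1)=0$ and $E_{2i+1}(-1)=(-1)^iT_{2i+1}$, where the $T_{2i+1}$ are the tangent numbers. Setting $x=-1$ gives
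\[
[\dd^m]\bigl(\Phi(\Delta)-\Phi(\Lambda)\bigr)=2^{m-1}\sum_{i=0}^{m-1}(-1)^{m-1-i}\beta_i,\qquad\beta_i=4^{-i}\,T_{2i+1}\,e_{2i+1}\ge0 .
\]
It suffices to show that $\beta_{i+1}\ge\beta_i$ for $i\le m-2$.

Theorem~\ref{thm:A} gives $e_{2i+3}\ge12\,e_{2i+1}/\bigl((2i+1)(2i+2)\bigr)$ in this range. So it is enough to have $T_{2i+3}\ge\frac13(2i+3)(2i+2)T_{2i+1}$. For $i=0$ this is an equality. For $i\ge1$ it follows from the classical formula
\[
T_{2i+1}=2\,(2i+1)!\,(2/\pi)^{2i+2}\sum_{n\text{ odd}}n^{-2i-2},
\]
since the sum lies between $1$ and $\pi^4/96<1.02$.
\end{proof}

In particular, the Charney--Davis inequality holds for the barycentric subdivision of every odd-dimensional Eulerian pseudomanifold. For Buchsbaum complexes this was proved in \cite{JSV}.

\subsection{Negative Coefficients}
Put $\ell=\lceil d/2\rceil+2$. This is the first size at which \eqref{eq:main} allows the excess $e$ to decrease, and the allowed relative drop is of order $1/m$. We show that the Dehn--Sommerville equations permit this drop while all earlier entries are negligible.

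\begin{proposition}\label{prop:vector}
For all sufficiently large $d$ there is $v\in\K_0$ with $v_\ell-v_{\ell-1}+v_{\ell-2}<0$.
\end{proposition}

\begin{proof}
We look for $v$ in the form
\[
v(x)=\sum_{i=0}^4\frac{\kappa_i}{(m-i)!\,m^{2i}}\,\bigl(x(1+x)\bigr)^{m-i}(1+2x)^\epsilon .
\]
Every such vector lies in $\DS_0$, and $v_s=0$ for $s<m-4$. Write $s=m+t$, and let $(a)_k=a(a-1)\cdots(a-k+1)$. The coefficient of $x^s$ in $(x(1+x))^{m-i}(1+2x)^\epsilon$ is
\[
\frac{(m-i)!\,(s+1)^\epsilon}{(t+i)!\,(d-s-2i)!},
\]
read as zero when a factorial has a negative argument. Hence for $m-4\le s\le d$,
\[
v_s=\frac{(s+1)^\epsilon\,Q(t)}{(t+4)!\,(d-s)!},\qquad Q(t)=\sum_{i=0}^4\kappa_i\,(t+4)_{4-i}\,\frac{(d-s)_{2i}}{m^{2i}} .
\]
It follows that $r_s(v)=\pi_sQ(t)$, where the $\pi_s$ are positive and
\[
\theta_s:=\frac{\pi_{s+1}}{\pi_s}=\Bigl(\frac{s+2}{s+1}\Bigr)^{\epsilon}\,\frac{s}{t+5}\cdot\frac{d-s}{d-s+1}.
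\]
For fixed $t$ we have $\theta_s\sim m/(t+5)$ as $m\to\infty$. For large $m$ and all $m-4\le s\le d-2$,
\begin{equation}\label{eq:theta}
\theta_s\ge\frac23\cdot\frac{2m-1}{m+4}\ge\frac54 .
\end{equation}

\medskip\noindent\textbf{Choice of coefficients.}
Let $t_0=2+\epsilon$, so that $\ell=m+t_0$. We prescribe five consecutive values of $Q$:
\[
Q(t_0-3)=Q(t_0-2)=Q(t_0+1)=m^{-1/2},\qquad Q(t_0-1)=4,\qquad Q(t_0)=4/\theta_{\ell-1}.
\]
For fixed $t$, the factor $(d-s)_{2i}/m^{2i}$ tends to $1$. The polynomials $(t+4)_{4-i}$ form a basis of the polynomials of degree at most $4$. So the matrix of these five linear equations tends to an invertible matrix, and for large $m$ there is a unique solution $\kappa$.

The prescribed values tend to those of
\[
P(t)=(t-t_0+3)(t-t_0+2)(t-t_0)(t-t_0-1).
\]
Therefore $\kappa$ converges, $\kappa_0\to1$, and $Q(t)\to P(t)$ for each fixed $t$. Note that $P$ is positive at every integer other than its four roots.

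\medskip\noindent\textbf{The vector lies in $\K_0$.}
We must show that $Q(-4)\ge0$ and that $\theta_sQ(t+1)\ge Q(t)$ for $m-4\le s\le d-2$.

For $t\ge1$ the factors $(d-s)_{2i}/m^{2i}$ lie in $[0,1]$. So $Q(t)=\kappa_0t^4+O(t^3)$, uniformly in $m$. Hence there is a constant $t_1>t_0$, independent of $m$, such that $Q(t+1)\ge\frac45Q(t)>0$ for $t\ge t_1$ and large $m$. By \eqref{eq:theta}, the required inequality holds for these $t$.

On the fixed range $-4\le t\le t_1$, the values $Q(t)$ are bounded. For large $m$ they are at least $m^{-1/2}$, except at $t=t_0$, where $Q$ is still positive. So if $t<t_1$ and $t+1\ne t_0$, then $\theta_sQ(t+1)$ tends to infinity and exceeds $Q(t)$. If $t+1=t_0$, equality holds by construction. Thus $v\in\K_0$.

\medskip\noindent\textbf{The sign.}
Since $r_\ell(v)=r_{\ell-1}(v)$,
\[
\frac{v_\ell}{v_{\ell-1}}=\frac{d-\ell+2}{\ell-1}=\frac m{m+1+\epsilon}.
\]
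On the other hand,
\[
\frac{v_{\ell-2}}{v_{\ell-1}}=O\Bigl(\frac1m\Bigr)\cdot\frac{Q(t_0-2)}{Q(t_0-1)}=O(m^{-3/2}).
\]
Therefore
\[
v_\ell-v_{\ell-1}+v_{\ell-2}\le v_{\ell-1}\Bigl(-\frac1{m+1}+O(m^{-3/2})\Bigr),
\]
which is negative for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Let $a(v)=v_\ell-v_{\ell-1}+\dots+(-1)^{\ell-1}v_1$. For the vector $v$ of Proposition~\ref{prop:vector}, \eqref{eq:rise} gives
\[
a(v)\le v_\ell-v_{\ell-1}+v_{\ell-2}<0 .
\]
So the linear functional $a$ is unbounded below on $\K_0$. By Theorem~\ref{thm:hull}, $a(e(\Delta))$ is unbounded below as $\Delta$ ranges over Eulerian pseudomanifolds. By \eqref{eq:Ak}, so is $A_{\ell-1}(\Delta)$.
\end{proof}

\begin{remark}
By \cite{JSV} and \cite{CGS}, these pseudomanifolds are not Buchsbaum over any field and are not \textit{SE}-partitionable. The closing discussion in \cite{CGS} asks whether the few classes of a partition that violate the \textit{SE}-conditions are always outweighed by the others. Theorem~\ref{thm:C}(b) shows that in high dimensions no choice of partition can guarantee this.
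\end{remark}

\section{Future Directions}\label{sec:future}

The links of core faces in our construction have many strong components. Normal pseudomanifolds satisfy further inequalities: summing the lower bound theorem over links shows that the sequence $f_s/\binom{d+1}s$, for $0\le s\le d-1$, is convex. The vector of Proposition~\ref{prop:vector} violates this condition.

\begin{question}
Does convexity give all linear inequalities for the face numbers of normal pseudomanifolds? Can a normal Eulerian pseudomanifold have a negative \cd-coefficient?
\end{question}

Our argument for Theorem~\ref{thm:C}(b) is asymptotic in $d$. By Theorem~\ref{thm:hull}, each individual dimension can be decided by finitely many linear programs.

\begin{question}
What is the least dimension of a semi-Eulerian pseudomanifold with a negative \cd-coefficient? Which \cd-words have non-negative coefficients on all of them?
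\end{question}

The $\gamma$-polynomial of the barycentric subdivision is obtained from the \cd-index by setting $\cc=1$ and $\dd=2x$. Theorem~\ref{thm:C}(a) controls its top coefficient when $d$ is even. Summing over words may absorb the negative coefficients found here.

\begin{question}
Is the barycentric subdivision of every Eulerian pseudomanifold $\gamma$-non-negative?
\end{question}

Finally, Corollary~\ref{cor:lattice} says nothing near the boundary of the hull, where non-linear conditions such as the Kruskal--Katona inequalities take effect. It would be interesting to know how quickly $f$-vectors can approach each face of $f(\Lambda)+\K_j$.

\end{document}
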